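\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Quest*}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sV}{\mathbb{V}}
\newcommand{\sW}{\mathbb{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
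\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tth}{\tilde{h}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qt}{\chi_{\ep,t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Triangular bases at roots of unity]{Triangular bases and quantum affine algebras\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite dimensional simple modules of a quantum affine algebra of type $ADE$ at a root of unity. We prove that the $q,t$-characters of the restricted simple modules are exactly the elements of charge zero in the common triangular basis of an ordinary quantum cluster algebra, up to frozen factors. The quiver is the periodic version of the Hernandez--Leclerc quiver. The character of any other simple module is such an element times a polynomial in the frozen variables.

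This extends Qin's theorem from a generic quantum parameter to roots of unity, with no bound on the order in terms of the Dynkin type. As an application, all cluster monomials of charge zero correspond to real simple modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\fg$ be a simple Lie algebra of type $ADE$. Hernandez and Leclerc \cite{HL10} discovered cluster structures in the representation theory of the quantum loop algebra $U_\ep(L\fg)$, where $\ep$ is not a root of unity. They predicted that cluster monomials are classes of simple modules. Qin proved this in \cite{Qin17} by showing more: the $q,t$-characters of \emph{all} simple modules in their categories form the \emph{common triangular basis}, a basis determined by the quantum cluster algebra alone. This is part (II) of \cite[Theorem 1.2.1]{Qin17}. Part (I) is the parallel statement for dual canonical bases of certain quantum unipotent subgroups.

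Both parts have since been extended. For unipotent subgroups see \cite{KKKO18,KK19,Qin20}, for quantum affine algebras of other types see \cite{KKOP24}, and for other algebras from Lie theory see \cite{Qin24}. Recently Fei and Liu \cite{FL26} constructed the common triangular basis of every injective-reachable quantum upper cluster algebra. So existence is settled, and what remains is to recognize this basis in representation theory. All these results on quantum affine algebras assume that $\ep$ is generic.

\begin{Quest*}
Are the simple modules still given by a triangular basis when $\ep$ is a root of unity?
\end{Quest*}

The cluster theory developed so far for these modules concerns type $A$ and uses \emph{generalized} cluster algebras. Write $\ell$ for the order of $\ep^2$. Gleitz \cite{Gle16} treated $\mathfrak{sl}_2$, and $\mathfrak{sl}_3$ with $\ell=2$. Fraser \cite{Fra20} formulated a conjecture for $\mathfrak{sl}_n$, and An, Li and Luo \cite{ALL26} studied which real simple modules are reached by generalized mutations. On the other hand, Inoue \cite{Ino21} related $q$-characters at roots of unity to a Weyl group action on the ordinary cluster algebra of a periodic quiver. We shall use this last kind of cluster algebra to answer the question in all types $ADE$.

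\subsection{Construction, results and comments}

Let $I$ be the vertex set of the Dynkin diagram and write $i\sim j$ for adjacent vertices. Fix $\xi:I\to\Z/2$ with $\xi_i\neq\xi_j$ whenever $i\sim j$. Let $\ell\geq 2$ and put
\[
\sW=\{(i,a)\in I\times\Z/2\ell\mid a\equiv\xi_i \bmod 2\},\qquad \sV=(I\times \Z/2\ell)\setminus\sW .
\]
The quiver $Q_\ell$ has the vertex set $\sV$ and the arrows
\[
(i,a)\to(i,a-2),\qquad (i,a)\to(j,a+1)\quad(j\sim i),
\]
where $2$-cycles are removed if $\ell=2$. Let $\cU$ be its quantum upper cluster algebra with principal coefficients over $\Z[t^{\pm1}]$. The initial seed is injective-reachable (Proposition \ref{prop:green}). So $\cU$ has the common triangular basis, whose elements are, up to frozen monomials, certain $\bL(g)$ with $g\in\Z^\sV$. We call $(\sum_a g_{i,a})_{i\in I}$ the \emph{charge} of $g$ and of $\bL(g)$. We say \emph{neutral} for ``of charge zero''.

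For $w\in\N^\sW$, let $S(w)$ be the simple module with highest monomial $\prod Y_{i,\ep^a}^{w_{i,a}}$. We call $w$ and $S(w)$ \emph{restricted} if $\min_a w_{i,a}=0$ for every $i$. For $\lambda\in\N^I$, let $\ul\lambda$ be the vector with entries $\ul\lambda_{i,a}=\lambda_i$. Every element of $\N^\sW$ is uniquely a sum $w+\ul\lambda$ with $w$ restricted. Define $g(w)\in\Z^\sV$ by
\begin{equation}\label{eq:g}
g(w)_{i,a}=w_{i,a+1}-w_{i,a-1}.
\end{equation}
This map is a bijection from the restricted vectors to the neutral vectors. Finally, $\qt$ denotes Nakajima's $q,t$-character, written in the initial quantum torus (Definition \ref{def:char}).

\begin{Thm}[Main results]\label{thm:main}
Let $\fg$ be of type $ADE$ and let $\ep^2$ have finite order $\ell\geq2$.
\begin{enumerate}[(I)]
\item For every restricted $w$ we have
\[
\qt S(w)=\bL(g(w)).
\]
Thus the restricted simple modules give precisely the neutral elements of the common triangular basis of $\cU$, up to frozen monomials.
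\item For every $\lambda\in\N^I$ there is a polynomial $f_\lambda$ in the frozen variables such that $\qt S(w+\ul\lambda)=f_\lambda\cdot\bL(g(w))$ for all restricted $w$.
\item Up to a frozen monomial, every neutral quantum cluster monomial is the $q,t$-character of a real simple module. If this module is nontrivial, it is prime exactly when the monomial is not a product of two neutral cluster monomials of its seed that both involve an unfrozen variable.
\end{enumerate}
\end{Thm}

For $\ell=1$ the only restricted simple module is the trivial one, so the theorem covers every root of unity of interest. For $\ell$ large it gives back the generic theorem (Remark \ref{rem:generic}). For $\ell$ equal to the Coxeter number it applies to the canonical basis of the whole quantum group constructed in \cite{Qin16} (Remark \ref{rem:double}).

\begin{Rem}[Key points in the proofs]
For generic $\ep$, standard modules are ordered products of cluster variables, and \cite{Qin17} starts from this fact. At a root of unity there is no such order. Instead, we compare the two bases through a limit.

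Add the constant $k$ to all entries of $w$ and let $k\to\infty$. The degree $g(w)$ does not change, and the characters of the standard modules converge to $X^{g(w)}*\cN$, where $\cN$ counts graded modules over the preprojective algebra (Proposition \ref{prop:limit}). On the cluster side, the triangular basis is governed by the series $X^g*\bE$, where $\bE$ is a product of quantum dilogarithms (Proposition \ref{prop:standard}). We show that $\cN$ and $\bE$ differ by an explicit central factor, whose value at $t^{-1}=0$ is the inverse of the Weyl denominator (Theorem \ref{thm:factor}). The Steinberg tensor product theorem accounts for exactly this factor.
\end{Rem}

\begin{Rem}[Earlier ideas]
Limits of products of cluster monomials were used to describe the triangular basis in \cite{FL26}, and Proposition \ref{prop:standard} is a form of that description. Green sequences built from mutations along oriented cycles go back to \cite{ILP19,IIO21,Ino21}. Our counting arguments follow the method of Reineke and Keller \cite{Rei03,Kel11}, applied to the torsion pairs and reflection functors of \cite{BK12}. Lemma \ref{lem:product} uses the restriction functor of \cite{VV03}.
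\end{Rem}

\begin{Rem}[What is not proved]
One would like Theorem \ref{thm:main} for non-simply-laced $\fg$ too. Our proof uses quiver varieties and does not reach those types. We do not interpret the basis elements of nonzero charge as modules. We also do not prove the converse of (III), that a real restricted simple module is a cluster monomial. For generic $\ep$ this converse is a conjecture of \cite{HL10}, recently proved for acyclic cluster algebras in \cite{Sak26}.
\end{Rem}

\subsection{Contents}

Section \ref{sec:cluster} recalls triangular bases and relates them to green sequences. Section \ref{sec:variety} recalls cyclic quiver varieties, lifts the Steinberg theorem to $q,t$-characters, and computes the limit of the standard characters. Section \ref{sec:series} constructs a green sequence for $Q_\ell$ and compares $\bE$ with $\cN$. Section \ref{sec:proof} proves the main theorem and gives consequences.

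\section{Preliminaries on triangular bases}\label{sec:cluster}

\subsection{Quantum cluster algebras}

We follow the conventions of \cite{Qin17}, writing $t$ for $q^{1/2}$. Let $J$ be a finite set and $B$ a skew-symmetric integer $J\times J$ matrix. Put $\langle v,v'\rangle=v\cdot Bv'$ for $v,v'\in\Z^J$, and
\[
\tB=\begin{pmatrix}B\\ \mathbf 1\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&-\mathbf 1\\ \mathbf 1&-B\end{pmatrix}.
\]
For $\tg\in\Z^J\oplus\Z^J$ we denote its first component by $g$, and we identify $g\in\Z^J$ with $(g,0)$. The initial quantum torus has the $\Z[t^{\pm1}]$-basis $\{X^{\tg}\}$ and the twisted product $X^{\tg}*X^{\tth}=t^{\Lambda(\tg,\tth)}X^{\tg+\tth}$. Juxtaposition denotes the commutative product. With $y^v=X^{\tB v}$ we have
\begin{equation}\label{eq:twist}
X^{g}y^v*X^{g'}y^{v'}=t^{\,g'\cdot v-g\cdot v'+\langle v,v'\rangle}X^{g+g'}y^{v+v'}\qquad(g,g'\in\Z^J).
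\end{equation}
The bar involution inverts $t$, fixes each $X^{\tg}$ and reverses the twisted product. The quantum upper cluster algebra $\cU$ is the intersection of the quantum tori of all seeds \cite{BZ05}.

We also use formal series $X^{\tg}\sum_{v\in\N^J}c_vy^v$ with $c_v\in\Z((t^{-1}))$. Such a series is \emph{pointed} at $\tg$ if $c_0=1$. Limits are taken coefficientwise in the $t^{-1}$-adic topology. Put $\mm=t^{-1}\Z[t^{-1}]$ and $\hat\mm=t^{-1}\Z[[t^{-1}]]$. Square brackets around a product denote the rescaling by a power of $t$ that makes it pointed.

A seed $s$ is \emph{injective-reachable} if some seed $s[1]$ has the $g$-vectors $-e_k$, $k\in J$, with respect to $s$.

\begin{Def}[Triangular basis \cite{Qin17}]
A $\Z[t^{\pm1}]$-basis $\{\bL(\tg)\}$ of $\cU$ is triangular with respect to $s$ if it contains the cluster monomials of $s$ and $s[1]$, each $\bL(\tg)$ is bar-invariant and pointed at $\tg$ in the torus of $s$, and for each variable $X_k$ of $s$ we have
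\begin{equation}\label{eq:tri}
[X_k*\bL(\tg)]\in\bL(\tg+e_k)+\sum_{0\neq v\in\N^J}\mm\,\bL(\tg+e_k+\tB v).
\end{equation}
It is the common triangular basis if it is triangular with respect to every seed, and its degrees in different seeds are related by tropical transformations.
\end{Def}

\begin{Thm}[\cite{FL26}]\label{thm:FL}
If the initial seed is injective-reachable, then $\cU$ has a unique common triangular basis.
\end{Thm}

We record two standard consequences of \eqref{eq:tri}, see \cite[Section 6.2]{Qin17}. If $X_k$ is frozen, the left side is bar-invariant, so it is a basis element. Hence
\[
\bL(\tg)=X^{\tg}F_g
\]
for a polynomial $F_g$ in $y$ that depends only on $g$, and $F_0=1$. Moreover $\Lambda(e_k,\tB v)=-v_k\leq0$ for $k\in J$, so \eqref{eq:tri} can be iterated. It therefore holds with $X_k$ replaced by any cluster monomial of $s$, where negative powers of frozen variables are allowed.

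\subsection{Green sequences and standard series}

Let $c$ be a member of a basis of $\Z^J$. The \emph{mutation at $c$} replaces $c$ by $-c$, and every other member $c'$ by $c'+[\langle c,c'\rangle]_+c$, where $[x]_+=\max(x,0)$. It is \emph{green} if $c\in\N^J$. Starting from the unit vectors, green mutations produce the $c$-vectors of seeds. In particular, each vector produced lies in $\N^J$ or in $-\N^J$, by sign coherence \cite{DWZ10}. A sequence of green mutations at $c^1,\dots,c^m$ that leads from $\{e_k\}$ to $\{-e_k\}$ is a \emph{maximal green sequence}. The $g$-vectors of a seed form the basis dual to its $c$-vectors \cite{NZ12}. So such a sequence leads from the initial seed $s$ to $s[1]$.

Put $(x)_n=(1-x)(1-x^2)\cdots(1-x^n)$, and define
\[
\sE(y)=\sum_{n\geq0}\frac{t^{-n^2}y^n}{(t^{-2})_n}=\prod_{r\geq0}(1+t^{-2r-1}y),\qquad
\bE=\sE(y^{c^m})*\cdots*\sE(y^{c^1}).
\]
The next lemma is well known, cf.\ \cite{Kel11}. We recall the proof in order to fix the conventions.

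\begin{Lem}\label{lem:conj}
The cluster monomial of $s[1]$ of degree $\tth$ equals $\bE^{-1}*X^{\tth}*\bE$.
\end{Lem}
\begin{proof}
We have $y^c*X^{\tth}=t^{2h\cdot c}X^{\tth}*y^c$. So the product formula for $\sE$ gives
\begin{equation}\label{eq:conj}
\sE(y^c)^{-1}*X^{\tth}*\sE(y^c)=
\begin{cases}X^{\tth}&\text{if }h\cdot c=0,\\ X^{\tth}(1+y^c)&\text{if }h\cdot c=-1.\end{cases}
\end{equation}
Let $\bE_p=\sE(y^{c^p})*\cdots*\sE(y^{c^1})$. Suppose that after $p$ steps each variable is $\bE_p^{-1}*X^{\tth}*\bE_p$, where $\tth$ is its degree. Put $c=c^{p+1}$. The exchange relation expresses the new variable as $\bE_p^{-1}*X^{\tth}(1+y^c)*\bE_p$ with $h\cdot c=-1$. The degrees of the other variables satisfy $h\cdot c=0$. By \eqref{eq:conj} the same description holds after $p+1$ steps.
\end{proof}

\begin{Prop}[Standard series]\label{prop:standard}
Assume that a maximal green sequence exists. For each $g\in\Z^J$ we have
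\[
X^g*\bE=X^g\sum_{v\in\N^J}r_v\,y^vF_{g+Bv}\qquad\text{with }r_0=1\text{ and }r_v\in\hat\mm\text{ for }v\neq0 .
\]
\end{Prop}
\begin{proof}
Every series pointed at $g$ has a unique expansion in the elements $\bL(g+\tB v)=X^gy^vF_{g+Bv}$. Each coefficient of this expansion is a fixed $\Z[t^{\pm1}]$-linear combination of finitely many coefficients of the series. It therefore suffices to write $X^g*\bE$ as a limit of series having expansions of the stated form.

Let $h=-k\sum_{j\in J}e_j$ with $k$ large, and let $I_h$ be the cluster monomial of $s[1]$ of degree $h$, with frozen factors allowed. It is a basis element, so $[X^{g-h}*I_h]$ has an expansion of the stated form. By Lemma \ref{lem:conj},
\[
[X^{g-h}*I_h]=X^g*\bigl(X^{-h}*\bE^{-1}*X^h\bigr)*\bE .
\]
The middle factor is obtained from $\bE^{-1}$ by multiplying $y^v$ with $t^{-2k|v|}$, where $|v|=\sum v_j$. It tends to $1$ as $k\to\infty$.
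\end{proof}

\section{Cyclic quiver varieties and simple modules}\label{sec:variety}

From now on $J=\sV$, and $B$ is the matrix of $Q_\ell$. Define the form
\[
(v|v')=\sum_{(i,a)\in\sV}v_{i,a}\Bigl(v'_{i,a}+v'_{i,a-2}-\sum_{j\sim i}v'_{j,a-1}\Bigr)
\]
and the map $C:\Z^\sV\to\Z^\sW$ given by $(Cv)_{i,a}=v_{i,a-1}+v_{i,a+1}-\sum_{j\sim i}v_{j,a}$. Since
\[
(Bv)_{i,a}=v_{i,a-2}-v_{i,a+2}+\sum_{j\sim i}(v_{j,a+1}-v_{j,a-1}),
\]
we have
\begin{equation}\label{eq:forms}
\langle v,v'\rangle=(v|v')-(v'|v),\qquad g(w-Cv)=g(w)+Bv .
\end{equation}
In particular $Bv$ is neutral. For an element $\beta=\sum\beta_i\alpha_i$ of the root lattice, let $\ul\beta\in\Z^\sV$ have the entries $\ul\beta_{i,a}=\beta_i$, and put $z^\beta=y^{\ul\beta}$. We have $B\ul\beta=0$, so $z^\beta$ is a frozen monomial. By \eqref{eq:twist}, its twisted product with any $X^gy^v$ with $g$ neutral is the commutative product.

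\subsection{A review of cyclic quiver varieties}

Let $U_\ep(L\fg)$ be the specialization at $\ep$ of the divided power integral form of the quantum loop algebra, as in \cite{FM02,Nak04}. For fixed $i$, the numbers $\ep^a$ with $(i,a)\in\sW$ are distinct, whether the order of $\ep$ is $\ell$ or $2\ell$. The module $S(w)$ has the Drinfeld polynomials $\prod_a(1-\ep^au)^{w_{i,a}}$, and $S(w+w')$ is a subquotient of $S(w)\otimes S(w')$. A simple module is \emph{real} if its tensor square is simple. It is \emph{prime} if it is not a tensor product of two nontrivial modules.

Our restricted Drinfeld polynomials are called $\ell$-acyclic in \cite{FM02}. Those of $S(\ul\lambda)$ are polynomials in $u^\ell$, and $S(\ul\lambda)$ is a Frobenius pull-back.

\begin{Thm}[{Steinberg theorem, \cite[Section 9]{CP97}, \cite[Section 5]{FM02}}]\label{thm:steinberg}
If $w$ is restricted and $\lambda\in\N^I$, then $S(w+\ul\lambda)\simeq S(w)\otimes S(\ul\lambda)$.
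\end{Thm}

Let $\Pi$ be the preprojective algebra of the Dynkin diagram. A \emph{graded $\Pi$-module} is a finite dimensional $\sV$-graded space $V$ with maps $x:V_{i,a}\to V_{j,a-1}$, $j\sim i$, that satisfy the preprojective relations. Every such module is nilpotent. Let $R_v$ be the variety of graded module structures on a space of dimension $v\in\N^\sV$, and let $G_v=\prod GL(v_{i,a})$.

Let $W$ be a graded space of dimension $w\in\N^\sW$. Consider the triples $(x,\imath,\jmath)$, with $\imath:W_{i,a+1}\to V_{i,a}$ and $\jmath:V_{i,a}\to W_{i,a-1}$, that satisfy the preprojective relations with the additional term $\imath\jmath$. A triple is \emph{stable} if $\ker\jmath$ contains no nonzero $x$-invariant graded subspace. The cyclic quiver variety $\cM(v,w)$ is the quotient of the stable locus by the free action of $G_v$. It has a projective morphism $\pi$ to the affine quotient $\cM_0(v,w)$. The fiber over the origin is
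\begin{equation}\label{eq:lag}
\cL(v,w)=\pi^{-1}(0)=\{(x,0,\jmath)\text{ stable}\mid x\in R_v\}/G_v .
\end{equation}
See \cite[Section 4]{Nak04}. For given $w$, only finitely many $\cM(v,w)$ are nonempty. They are smooth of dimension $d=d(v,w;v,w)$, where
\begin{equation}\label{eq:dim}
d(v,w;v',w')=\sum_{(i,a)\in\sV}\bigl(w_{i,a+1}v'_{i,a}+v_{i,a}w'_{i,a-1}\bigr)-(v|v').
\end{equation}

The complex $\pi_*\C[d]$ is semisimple and self-dual. Let $a_{v,w}\in\N[t^{\pm1}]$ be the Laurent polynomial whose coefficient of $t^k$ is the multiplicity of the shifted skyscraper $\C_0[-k]$ in it. It is bar-invariant, and $a_{0,w}=1$. Put also
\[
m_{v,w}=\sum_k\dim H^k(\cL(v,w))\,t^{k-d}.
\]
The $m_{v,w}$ are the coefficients of the $q,t$-character of the standard module. The following theorem results from Nakajima's description of the summands of $\pi_*\C[d]$ and of the transversal slices.

\begin{Thm}[{\cite[Section 8]{Nak04}}]\label{thm:nak}
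\begin{enumerate}[(i)]
\item There are polynomials $P_{v',w}$, with $P_{0,w}=1$ and $P_{v',w}\in\mm$ for $v'\neq0$, such that
\[
m_{v,w}=\sum_{v'}P_{v',w}\,a_{v-v',\,w-Cv'} .
\]
The sum is over $0\leq v'\leq v$ with $w-Cv'\geq0$.
\item The $\ep$-character of $S(w)$ is $Y^w\sum_va_{v,w}(1)\,Y^{-Cv}$. In particular $\dim S(w)=\sum_va_{v,w}(1)$.
\end{enumerate}
\end{Thm}

\begin{Def}[$q,t$-character]\label{def:char}
We set $\qt S(w)=X^{g(w)}\sum_va_{v,w}\,y^v$.
\end{Def}

The map $C$ need not be injective. Principal coefficients keep the vectors $v$ apart, as do the auxiliary variables in \cite{Nak04}.

\subsection{Products of characters}

\begin{Lem}\label{lem:product}
For $w^1,w^2\in\N^\sW$, all coefficients of
\[
\qt S(w^1)*\qt S(w^2)-\qt S(w^1+w^2)
\]
belong to $\N[t^{\pm1}]$. This difference vanishes if and only if $S(w^1)\otimes S(w^2)$ is simple.
\end{Lem}
\begin{proof}
Put $w=w^1+w^2$ and $W=W^1\oplus W^2$. Let $\C^*$ act on $\cM(v,w)$ and $\cM_0(v,w)$ by scaling $W^1$. The fixed locus in $\cM(v,w)$ is the disjoint union of the varieties $\cM(v^1,w^1)\times\cM(v^2,w^2)$ with $v^1+v^2=v$. Along such a variety, the tangent weight spaces of nonzero weight have the dimensions
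\[
d_+=d(v^2,w^2;v^1,w^1),\qquad d_-=d(v^1,w^1;v^2,w^2),
\]
see \cite[Section 6]{Nak04}. We direct the action so that $d_+$ is the attracting dimension. By \eqref{eq:g}, \eqref{eq:forms} and \eqref{eq:dim},
\begin{equation}\label{eq:shift}
d_+-d_-=g(w^2)\cdot v^1-g(w^1)\cdot v^2+\langle v^1,v^2\rangle .
\end{equation}

Let $\iota$ be the inclusion of the attracting set $Z^+$ into $\cM_0(v,w)$, and let $p$ be the limit map on $Z^+$. The functor $\Phi=p_!\iota^*$ sends $\C_0$ to $\C_0$. As $\pi$ is proper, $\pi^{-1}(Z^+)$ is the attracting set of $\cM(v,w)$. It is filtered by closed subsets whose differences are affine bundles, of rank $d_+$, over the fixed components. So $\Phi(\pi_*\C[d])$ is an iterated extension of the complexes
\[
\oplus_*\bigl(\pi_*\C[d^1]\boxtimes\pi_*\C[d^2]\bigr)[d_--d_+].
\]
Here $d^r=d(v^r,w^r;v^r,w^r)$, and $\oplus:\cM_0(v^1,w^1)\times\cM_0(v^2,w^2)\to\cM_0(v,w)$ is the direct sum map. This map is a homogeneous morphism of cones whose fiber over the origin is a point, so it is finite. Hence $\oplus_*$ creates no skyscraper constituent from a simple perverse sheaf with support of positive dimension. Counting $\C_0$ among the constituents of perverse cohomology gives, coefficientwise,
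\[
a_{v,w}\leq\sum_{v^1+v^2=v}t^{d_+-d_-}a_{v^1,w^1}a_{v^2,w^2}.
\]
By \eqref{eq:twist} and \eqref{eq:shift}, this is the first claim. By Theorem \ref{thm:nak}(ii), the coefficients of the difference at $t=1$ add up to $\dim S(w^1)\dim S(w^2)-\dim S(w)$. The second claim follows.
\end{proof}

\begin{Cor}[Graded Steinberg theorem]\label{cor:steinberg}
The element $f_\lambda=\qt S(\ul\lambda)$ is a polynomial in the $z^{\alpha_i}$, $i\in I$, with coefficients in $\N[t^{\pm1}]$. For restricted $w$ we have $\qt S(w+\ul\lambda)=f_\lambda\cdot\qt S(w)$.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:steinberg}, the modules $S(w)\otimes S(\ul\lambda)$ and $S(\ul\lambda)\otimes S(w)$ have the dimension of their subquotient $S(w+\ul\lambda)$, so both are simple. Lemma \ref{lem:product} gives
\[
\qt S(w)*f_\lambda=\qt S(w+\ul\lambda)=f_\lambda*\qt S(w).
\]
Suppose that $a_{v,\ul\lambda}\neq0$ for some $v$ not of the form $\ul\beta$, and choose such a $v$ minimal. The terms $z^\beta$ of $f_\lambda$ commute with $\qt S(w)$. So comparing the coefficients of $X^{g(w)}y^v$ in the two products yields $(t^{g(w)\cdot v}-t^{-g(w)\cdot v})a_{v,\ul\lambda}=0$. Thus $v$ is orthogonal to every neutral vector, and so it has the form $\ul\beta$. This is a contradiction.
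\end{proof}

\subsection{The limit of the standard characters}

For a complex variety $Z$, let $[Z]\in\Z[t]$ be its virtual Poincar\'e polynomial, normalized by $[\C]=t^2$. Its degree is at most $2\dim Z$. Define
\begin{equation}\label{eq:N}
\cN=\sum_{v\in\N^\sV}t^{(v|v)}\frac{[R_v]}{[G_v]}\,y^v,
\end{equation}
where the coefficients are expanded in $\Z((t^{-1}))$. For $k\in\N$, let $w+k$ be obtained from $w$ by adding $k$ to every entry.

\begin{Prop}\label{prop:limit}
For every $w\in\Z^\sW$ we have
\[
\lim_{k\to\infty}X^{g(w)}\sum_vm_{v,w+k}\,y^v=X^{g(w)}*\cN .
\]
\end{Prop}
\begin{proof}
Fix $v$, and let $w'=w+k$ with $k$ large. Scaling all maps contracts $\cM_0(v,w')$ to the origin. So the smooth variety $\cM(v,w')$ and the projective variety $\cL(v,w')$ have the same cohomology, and this cohomology is pure. Therefore $m_{v,w'}=t^{-d}[\cL(v,w')]$.

The maps $\jmath$ form a vector space of dimension $e=\sum v_{i,a}w'_{i,a-1}$. A triple with $\jmath$ injective is stable, and the non-injective maps have codimension at least $\min w'-|v|$. The quotient map in \eqref{eq:lag} is a principal $G_v$-bundle, which is locally trivial in the Zariski topology. Hence
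\[
[\cL(v,w')]\,[G_v]=t^{2e}\bigl([R_v]+\eta_k\bigr),
\]
where $\deg\eta_k\leq2(\dim R_v+|v|-\min w')$ tends to $-\infty$. Finally $2e-d=(v|v)-g(w)\cdot v$ by \eqref{eq:dim}. So $m_{v,w+k}$ tends to $t^{-g(w)\cdot v}\,t^{(v|v)}[R_v]/[G_v]$, which is the coefficient of $X^{g(w)}y^v$ on the right.
\end{proof}

\section{Green sequences and preprojective modules}\label{sec:series}

\subsection{A maximal green sequence}

For $i\in I$, define the automorphism $\sigma_i$ of $\Z^\sV$ by
\[
\sigma_i(v)=v-\sum_a(v|e_{i,a})\,e_{i,a}.
\]
It sends $e_{i,a}$ to $-e_{i,a-2}$ and $e_{j,a}$ to $e_{j,a}+e_{i,a-1}$ for $j\sim i$, and it fixes the other unit vectors. The identity $(e_{i,a}|v')=(v'|e_{i,a-2})$ shows that $\sigma_i$ preserves $(\ |\ )$, hence also $\langle\ ,\ \rangle$. The projection $e_{i,a}\mapsto\alpha_i$ to the root lattice turns $\sigma_i$ into the simple reflection $s_i$, and $\sigma_i\ul\beta=\ul{s_i\beta}$. We let $\sigma_i$ act on series by $y^v\mapsto y^{\sigma_iv}$. This action respects the twisted product.

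Fix $(i,a)\in\sV$. For $n\in\Z/\ell$ write $e_n=e_{i,a-2n}$, and for a neighbor $j\sim i$ write $h_n=e_{j,a-2n-1}$. With Kronecker symbols read modulo $\ell$, we have
\begin{equation}\label{eq:pair1}
\langle e_n,e_m\rangle=\delta_{m,n+1}-\delta_{m,n-1},\qquad \langle e_n,h_m\rangle=\delta_{m,n-1}-\delta_{m,n}.
\end{equation}
For $2\leq k\leq\ell$, put $u_k=\ul{\alpha_i}-e_2-\cdots-e_k=e_1+e_{k+1}+\cdots+e_\ell$. Since $B\ul{\alpha_i}=0$, summing \eqref{eq:pair1} gives
\begin{equation}\label{eq:pair2}
\langle u_k,e_m\rangle=\delta_{m,1}+\delta_{m,2}-\delta_{m,k}-\delta_{m,k+1},\qquad \langle u_k,h_m\rangle=\delta_{m,k}-\delta_{m,1}.
\end{equation}

The following is a variant of the cycle mutations in \cite{ILP19,IIO21}.

\begin{Lem}[One cycle]\label{lem:cycle}
The successive mutations at
\[
e_\ell,\ e_{\ell-1},\ \dots,\ e_2,\ u_2,\ u_3,\ \dots,\ u_\ell
\]
are defined. They transform the set of unit vectors into its image under $\sigma_i$.
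\end{Lem}
\begin{proof}
The unit vectors $e_{j,b}$ with $j\neq i$ and $j\not\sim i$ pair to zero with all vectors in the sequence, so they never change.

We first follow the vectors supported at $i$. Consider the step at $e_n$, where $2\leq n\leq\ell$. Before it, these vectors are $u_n$, $e_2,\dots,e_n$ and $-e_{n+1},\dots,-e_\ell$. By \eqref{eq:pair1} and \eqref{eq:pair2}, the only positive pairing $\langle e_n,\cdot\rangle$ among them is $\langle e_n,u_n\rangle=1$, which occurs if $n\geq3$. It turns $u_n$ into $u_{n-1}$. So after the step at $e_2$ we have $u_2,-e_2,\dots,-e_\ell$.

Consider next the step at $u_k$. For $k\geq3$ the vectors before it are $u_k$, $-u_{k-1}$, and $-e_m$ for $2\leq m\leq\ell$, $m\neq k$. By \eqref{eq:pair2}, the positive pairings are
\[
\langle u_k,-e_{k+1}\rangle=1\quad(\text{if }k<\ell),\qquad \langle u_k,-u_{k-1}\rangle=1\quad(\text{if }k\geq3).
\]
So $-e_{k+1}$ becomes $u_{k+1}$ and $-u_{k-1}$ becomes $-e_k$, which confirms the description at the next step. As $u_\ell=e_1$, we end with $-e_1,\dots,-e_\ell$.

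Now we follow $h_m$ for $1\leq m<\ell$. By \eqref{eq:pair1} it is unchanged until the step at $e_{m+1}$, where it becomes $h_m+e_{m+1}$. It does not change again, because
\[
\langle e_n,h_m+e_{m+1}\rangle=\delta_{m,n-1}-\delta_{m,n-2},\qquad
\langle u_k,h_m+e_{m+1}\rangle=\delta_{m,\ell}-\delta_{m,k-1}
\]
are nonpositive at all later steps. Finally $\langle e_n,h_\ell\rangle\leq0$ for $2\leq n\leq\ell$, and $\langle u_k,h_\ell\rangle=\delta_{k,\ell}$. So $h_\ell$ changes only at the last step, where it becomes $h_\ell+e_1$. In all cases the result is $\sigma_i(h_m)$.
\end{proof}

Choose a reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group. Put $\gamma_k=\sigma_{i_1}\cdots\sigma_{i_{k-1}}$ and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The $\beta_k$ are the positive roots. With the notation above, put
\[
\bE_i=\sE(y^{u_\ell})*\cdots*\sE(y^{u_2})*\sE(y^{e_2})*\cdots*\sE(y^{e_\ell}).
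\]

\begin{Prop}\label{prop:green}
The vectors $\gamma_k(e_{i_k,a})$ belong to $\N^\sV$. The quiver $Q_\ell$ has a maximal green sequence for which
\[
\bE=\gamma_N(\bE_{i_N})*\cdots*\gamma_1(\bE_{i_1}).
\]
\end{Prop}
\begin{proof}
Suppose that green mutations have led to the image of the unit vectors under $\gamma_k$. The $c$-vectors $\gamma_k(e_{i_k,a})$ project to the positive root $\beta_k$, so they lie in $\N^\sV$ by sign coherence. Apply $\gamma_k$ to the sequence of Lemma \ref{lem:cycle} for $i=i_k$. As $\gamma_k$ preserves $\langle\ ,\ \rangle$, we obtain green mutations leading to the image of the unit vectors under $\gamma_{k+1}$. At the end, every $c$-vector projects to a negative simple root. By sign coherence it is a negative unit vector.
\end{proof}

\subsection{Counting graded modules}

In this subsection we work over $\F_q$ and specialize $t$ to $\sqrt q$. For a class $\mathcal X$ of graded $\Pi$-modules, put
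\[
\cN(\mathcal X)=\sum_{M\in\mathcal X/\simeq}\frac{t^{(\dim M|\dim M)}}{|\Aut M|}\,y^{\dim M}.
\]
Write $\cN_q$ for the series of all graded modules. Its coefficient of $y^v$ is $t^{(v|v)}|R_v(\F_q)|/|G_v(\F_q)|$.

Let $\cS_i$ be the class of modules supported at $i$. Let $\cT_i$ and $\cF_i$ be the classes of modules with no nonzero quotient, respectively submodule, in $\cS_i$. The modules in $\cS_i$ are just graded vector spaces, so
\begin{equation}\label{eq:Ni}
\cN(\cS_i)=\sum_{m\in\N^{\Z/\ell}}\frac{t^{\sum_n(m_n^2+m_nm_{n+1})}}{\prod_n|GL_{m_n}(\F_q)|}\,y^{\sum_nm_ne_n}.
\end{equation}

\begin{Lem}\label{lem:torsion}
We have $\cN_q=\cN(\cT_i)*\cN(\cS_i)=\cN(\cS_i)*\cN(\cF_i)$ and $\cN(\cT_i)=\sigma_i\,\cN(\cF_i)$.
\end{Lem}
\begin{proof}
Both $(\cT_i,\cS_i)$ and $(\cS_i,\cF_i)$ are torsion pairs, and all three classes are stable under shifting the grading by $2$. For either pair, let $M'$ be torsion and $M''$ torsion-free, of dimensions $v'$ and $v''$. Consider the standard complex
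\[
\bigoplus\Hom(M''_{j,a},M'_{j,a})\to\bigoplus_{j\sim j'}\Hom(M''_{j,a},M'_{j',a-1})\to\bigoplus\Hom(M''_{j,a},M'_{j,a-2}),
\]
which is a graded piece of the complex in the proof of \cite[Lemma 1]{CB00}. Its first two cohomology groups are $\Hom(M'',M')$ and $\Ext^1(M'',M')$. The third is dual to the space of homomorphisms $M'\to M''$ of degree $2$, which is zero. Hence
\[
|\Ext^1(M'',M')|/|\Hom(M'',M')|=q^{-(v''|v')}.
\]
A module has a unique torsion submodule with torsion-free quotient. So the sum of $1/|\Aut M|$ over the modules $M$ with torsion part $M'$ and quotient $M''$ equals $q^{-(v''|v')}/(|\Aut M'|\,|\Aut M''|)$. The two factorizations now follow from
\[
(v'+v''|v'+v'')-2(v''|v')=(v'|v')+(v''|v'')+\langle v',v''\rangle .
\]

For the last claim we use the reflection functors of \cite{BK12}. If $M\in\cF_i$, the maps $M_{i,a}\to\bigoplus_{j\sim i}M_{j,a-1}$ are injective. Take the cokernel as the new space at $(i,a-2)$. The incoming map is the projection, and the outgoing map is induced by the old composite $\bigoplus_jM_{j,a-1}\to M_{i,a-2}\to\bigoplus_jM_{j,a-3}$. This is an equivalence $\cF_i\to\cT_i$, whose inverse is given by kernels. It acts on dimension vectors by $\sigma_i$, which preserves $(\ |\ )$.
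\end{proof}

\begin{Lem}\label{lem:roots}
We have $\cN_q=\gamma_N\cN(\cS_{i_N})*\cdots*\gamma_1\cN(\cS_{i_1})$.
\end{Lem}
\begin{proof}
Let $\theta$ be an injective additive map from the root lattice to $\mathbb R$. View it as a function on $\Z^\sV$ through the projection. By induction on $|v|$, a series $K$ in the $y^v$, $v\in\N^\sV$, with constant term $1$ has a unique factorization $K=K_\theta^+*K_\theta^-$ in which $K^\pm_\theta-1$ involves only vectors with $\pm\theta(v)>0$. These vectors lie in the monoid generated by the support of $K$.

Suppose that $\theta(\alpha_i)<0$ and put $\theta'=\theta\circ s_i$, so that $\theta'(\alpha_i)>0$. By uniqueness, the three identities of Lemma \ref{lem:torsion} give
\[
(\cN_q)^-_\theta=\cN(\cT_i)^-_\theta*\cN(\cS_i),\qquad
(\cN_q)^-_{\theta'}=\cN(\cF_i)^-_{\theta'},\qquad
\cN(\cT_i)^-_\theta=\sigma_i\bigl(\cN(\cF_i)^-_{\theta'}\bigr).
\]
Therefore
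\[
(\cN_q)^-_\theta=\sigma_i\bigl((\cN_q)^-_{\theta\circ s_i}\bigr)*\cN(\cS_i).
\]
Start with a $\theta$ that is negative on all simple roots, so that $(\cN_q)^-_\theta=\cN_q$. We can apply the last formula for $i=i_1,\dots,i_N$ in turn, because $\theta(\beta_k)<0$. The final map $\theta\circ s_{i_1}\cdots s_{i_N}$ is positive on all simple roots, so its negative factor is $1$. All products that occur are defined, by the first claim of Proposition \ref{prop:green} applied to reduced words beginning with $(i_r,\dots,i_N)$.
\end{proof}

Define
\[
\sG(z)=\sum_{p\geq0}\frac{z^p}{(t^{-2})_p}=\prod_{r\geq0}\frac1{1-t^{-2r}z}.
\]

\begin{Lem}[One cycle]\label{lem:rankone}
We have $\cN(\cS_i)=\sG(z^{\alpha_i})\,\bE_i$.
\end{Lem}
\begin{proof}
Consider all representations $R$, nilpotent or not, of the cyclic quiver with vertices $n\in\Z/\ell$ and arrows $n+1\to n$. Its Euler form is $\mathsf e(m,m')=\sum_n(m_nm'_n-m_{n+1}m'_n)$, and the antisymmetrization of $\mathsf e$ is $\langle\ ,\ \rangle$. By \eqref{eq:Ni},
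\[
\cN(\cS_i)=\sum_R\frac{t^{\mathsf e(\dim R,\dim R)}}{|\Aut R|}\,y^{\dim R}.
\]
This category is hereditary. So the argument of Lemma \ref{lem:torsion} factors the series along any torsion pair. Take as torsion objects the representations generated by $R_1$. The torsion-free objects are then those with $R_1=0$. Filtering the latter by the subrepresentations supported on $\{2,\dots,k\}$, we see that their series is $\sE(y^{e_2})*\cdots*\sE(y^{e_\ell})$.

A torsion object consists of surjections $R_1\to R_\ell\to\cdots\to R_2$ and an arbitrary map $R_2\to R_1$. Let $p=\dim R_2$, and let $p_k$ be the dimension of the kernel of the surjection onto $R_k$, for $2\leq k\leq\ell$. Put $\nu=\sum_{k<k'}p_kp_{k'}$. The dimension vector is $m=p\,\ul{\alpha_i}+\sum p_ku_k$, and
\[
\mathsf e(m,m)=\tfrac12\sum_n(m_n-m_{n+1})^2=\sum_kp_k^2+\nu .
\]
The chain of surjections is unique up to isomorphism, and its automorphism group has order $q^{\nu+p\sum p_k}|GL_p|\prod|GL_{p_k}|$. There are $q^{p(p+\sum p_k)}$ choices for the remaining map. So the torsion objects of this type contribute
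\[
\frac{q^{p^2}}{|GL_p|}\cdot t^{-\nu}\prod_k\frac{t^{p_k^2}}{|GL_{p_k}|}\cdot y^m .
\]
By \eqref{eq:pair2} we have $\langle u_{k'},u_k\rangle=\langle u_{k'},e_{k+1}+\cdots+e_{k'}\rangle=-1$ for $k'>k$. Also $|GL_p|=q^{p^2}(q^{-1})_p$. So these contributions add up to $\sG(z^{\alpha_i})\,\sE(y^{u_\ell})*\cdots*\sE(y^{u_2})$.
\end{proof}

We return to the indeterminate $t$ and the series \eqref{eq:N}.

\begin{Thm}[Comparison of the two series]\label{thm:factor}
We have
\[
\cN=\bE\prod_{\alpha>0}\sG(z^\alpha),
\]
where $\alpha$ runs over the positive roots of $\fg$.
\end{Thm}
\begin{proof}
The coefficients on the right are rational functions of $t$. By Proposition \ref{prop:green} and Lemmas \ref{lem:roots} and \ref{lem:rankone}, the right side specializes to $\cN_q$ at $t=\sqrt q$, for every prime power $q$.

In each factor $\sE(y^c)$ or $\sG(z^\alpha)$, the coefficient of $y^v$ lies in $t^{(v|v)}\Q(t^2)$, because $(c|c)$ is odd and $(\ul\alpha|\ul\alpha)$ is even. This property is preserved by twisted products. So $|R_v(\F_q)|$ is a rational function of $q$. It takes integer values at all prime powers, so it is a polynomial. By Katz's theorem \cite[Appendix]{HRV08}, the value of this polynomial at $q=t^2$ is $[R_v]$. The same holds for $G_v$, and the claim follows.
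\end{proof}

\section{Simple modules and the triangular basis}\label{sec:proof}

By Proposition \ref{prop:green} and Theorem \ref{thm:FL}, the algebra $\cU$ of $Q_\ell$ has the common triangular basis.

\subsection{The limit of the simple characters}

Put $\Delta=\prod_{\alpha>0}(1-z^\alpha)$. For neutral $g$, write $F_g/\Delta=\sum_vb_{v,g}\,y^v$. Each $b_{v,g}$ is a bar-invariant Laurent polynomial, and $b_{0,g}=1$.

\begin{Prop}\label{prop:stable}
For every $w\in\Z^\sW$ and $v\in\N^\sV$, we have $a_{v,w+k}=b_{v,g(w)}$ for all large $k$.
\end{Prop}
\begin{proof}
Let $g$ be neutral. The series $\Delta\prod_\alpha\sG(z^\alpha)$ has constant term $1$, and its other coefficients lie in $\hat\mm$. Moreover $F_{g+B(v+\ul\beta)}=F_{g+Bv}$. So Proposition \ref{prop:standard} and Theorem \ref{thm:factor} give
\[
X^g*\cN=X^g\sum_{v'}p_{v',g}\;y^{v'}F_{g+Bv'}/\Delta,
\]
with $p_{0,g}=1$ and $p_{v',g}\in\hat\mm$ for $v'\neq0$. Take $g=g(w)$, and compare with Proposition \ref{prop:limit} and Theorem \ref{thm:nak}(i). For large $k$, the condition $w+k-Cv'\geq0$ holds for all $0\leq v'\leq v$. Therefore
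\begin{equation}\label{eq:compare}
\lim_{k\to\infty}\sum_{0\leq v'\leq v}P_{v',w+k}\,a_{v-v',\,w-Cv'+k}=\sum_{0\leq v'\leq v}p_{v',g}\,b_{v-v',\,g+Bv'}.
\end{equation}

We prove by induction on $|v|$, for all $w$ at once, that $a_{v,w+k}=b_{v,g(w)}$ for large $k$ and that $P_{v,w+k}$ tends to $p_{v,g(w)}$. This is clear for $v=0$. Let $v\neq0$. By the induction hypothesis and \eqref{eq:forms}, each term on the left of \eqref{eq:compare} with $v'\neq0,v$ tends to the corresponding term on the right. Hence
\[
\lim_{k\to\infty}\bigl(a_{v,w+k}+P_{v,w+k}\bigr)=b_{v,g}+p_{v,g}.
\]
So $a_{v,w+k}-b_{v,g}$ lies in $\hat\mm$ for large $k$. It is a bar-invariant Laurent polynomial, so it vanishes. The convergence of $P_{v,w+k}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(I) and (II)]
Let $w$ be restricted, and let $\rho=(1,\dots,1)\in\N^I$. Corollary \ref{cor:steinberg} gives
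\[
\qt S(w+k)=f_{k\rho}\cdot\qt S(w).
\]
Let $k\to\infty$. By Proposition \ref{prop:stable}, the left side tends to $\bL(g(w))/\Delta$. By the same proposition for the zero vector, $f_{k\rho}$ tends to $F_0/\Delta=1/\Delta$. Multiplying by $\Delta$, we obtain $\qt S(w)=\bL(g(w))$. Since \eqref{eq:g} is a bijection from restricted vectors to neutral vectors, this proves (I). Part (II) follows from (I) and Corollary \ref{cor:steinberg}.
\end{proof}

\subsection{Consequences}

\begin{Thm}[Simple tensor products]\label{thm:tensor}
Let $w$ and $w'$ be restricted, and put $g=g(w)$, $g'=g(w')$.
\begin{enumerate}[(i)]
\item The module $S(w)\otimes S(w')$ is simple and restricted if and only if $\bL(g)*\bL(g')=\bL(g+g')$.
\item Suppose that $\bL(g)$ is a cluster monomial up to a frozen monomial. Then $S(w)\otimes S(w')$ is simple if and only if $\bL(g)$ and $\bL(g')$ commute.
\end{enumerate}
\end{Thm}
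\begin{proof}
(i) If the product is simple and restricted, apply Lemma \ref{lem:product} and Theorem \ref{thm:main}(I). Conversely, assume the identity, and write $w+w'=w''+\ul\lambda$ with $w''$ restricted. By Theorem \ref{thm:main}(I) and (II), the difference in Lemma \ref{lem:product} is $(1-f_\lambda)\bL(g+g')$. Its coefficients are nonnegative, and so are those of $f_\lambda-1$ and $\bL(g+g')$. Hence $f_\lambda=1$ and the difference vanishes. So the product is simple. Moreover $S(\ul\lambda)$ is one-dimensional, which forces $\lambda=0$.

(ii) If the product is simple, then $\bL(g)*\bL(g')$ is bar-invariant by Lemma \ref{lem:product}, so the two factors commute. Conversely, if they commute, their product is bar-invariant. Apply triangularity in a seed of the cluster monomial. It shows that the product is a power of $t$ times a basis element plus an $\mm$-linear combination of other basis elements. By bar-invariance it is a single basis element, necessarily $\bL(g+g')$. Now use (i).
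\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(III)]
A neutral cluster monomial belongs to the common triangular basis. So, up to a frozen monomial, it equals $\qt S(w)$ for a restricted $w$. This module is real by Theorem \ref{thm:tensor}(ii).

If the monomial is a product of two neutral cluster monomials of its seed, then Theorem \ref{thm:tensor}(i) gives a corresponding tensor factorization of $S(w)$. A factor is trivial exactly when its monomial involves only frozen variables.

Conversely, suppose that $S(w)$ is a tensor product of two modules. They are simple, and their Drinfeld polynomials multiply to those of $S(w)$. So they are $S(w^1)$ and $S(w^2)$ with $w^1+w^2=w$, and both are restricted. Then $\bL(g(w^1))*\bL(g(w^2))$ is a monomial in the torus of the given seed, so both factors are Laurent monomials in this seed. A Laurent monomial in $\cU$ has nonnegative exponents at the unfrozen vertices, since it remains a Laurent polynomial after each one-step mutation. Hence both factors are neutral cluster monomials, up to frozen monomials.
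\end{proof}

\begin{Eg}
Let $\fg=\mathfrak{sl}_3$, $\ell=2$ and $\xi_1=0$. Number the vertices $(1,1)$, $(2,2)$, $(1,3)$, $(2,0)$ as $1,2,3,4$. Then $Q_2$ is the oriented cycle $1\to2\to3\to4\to1$, of cluster type $D_4$. In finite type every basis element is a cluster monomial, so every restricted simple module is real. The seed obtained by mutating at $2$, $1$, $3$ in this order has the following $g$-vectors and $F$-polynomials:
\[
\begin{array}{ll}
g_1=e_3-e_1,&\quad 1+y_1+y_1y_2,\\
g_2=e_3-e_2,&\quad 1+y_2,\\
g_3=-e_1,&\quad 1+y_1+y_1y_2+y_1y_2y_3,\\
g_4=e_4,&\quad 1 .
\end{array}
\]
The degrees of its neutral monomials are generated by $g_1$ and $g_2+g_3+g_4$. These correspond to the prime modules with highest monomials $Y_{1,1}$ and $Y_{1,1}Y_{2,\ep}$, of dimensions $3$ and $2\cdot4\cdot1=8$. The second module is a single generalized cluster variable in \cite{Gle16}. Here it is a product of three ordinary cluster variables of nonzero charge.
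\end{Eg}

\begin{Rem}[Generic parameter]\label{rem:generic}
Let $h$ be the Coxeter number. Suppose that $w$ is supported in the degrees $0\leq a\leq b$ and that $2\ell>b+h+2$. Then $w$ is restricted. A point of $\cL(v,w)$ has its socle in degrees between $1$ and $b+1$, and $\Pi$ has Loewy length $h-1$. So $v$ is supported in degrees between $1$ and $b+h-1$, and the cyclic quiver varieties coincide with the $\Z$-graded ones. Hence Theorem \ref{thm:main}(I) also computes the $q,t$-characters of the simple modules for a generic parameter. Truncating a character amounts to setting some of the $y$-variables to zero, which takes the triangular basis to that of a full subquiver \cite{Qin24}. In this way one recovers \cite[Theorem 1.2.1(II)]{Qin17}.
\end{Rem}

\begin{Rem}[The whole quantum group]\label{rem:double}
For $\ell=h$, Qin \cite{Qin16} realized the quantized enveloping algebra of $\fg$ as a quotient of a Grothendieck ring built from the varieties $\cM_0(v,w)$. That ring has a basis dual to the intersection cohomology complexes. The pairings of this basis with the complexes $\pi_*\C[d]$ are the polynomials $a_{v,w}$. By Theorem \ref{thm:main}, each of its elements is therefore given by an element of the triangular basis for $Q_h$, multiplied by a polynomial in the frozen variables.
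\end{Rem}

\end{document}
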